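\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ot}{\widetilde O}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\bk}{\operatorname{bk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}

\title{Detecting Weakly Simple Curves in Compressed Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Erickson, and Xu showed that weak simplicity of a closed walk of length $n$ in a plane graph can be tested in $O(n\log n)$ time. We replace the length of the walk by the length of its description. If the walk is given by a straight-line program with $g$ rules, our deterministic algorithm runs in $O(g\log^{O(1)}n)$ time. The same bound holds on every orientable surface, and for arbitrary polygons with both spurs and forks. The bound is optimal up to the polylogarithmic factor, and it can be exponentially smaller than $n$. The algorithm rests on a characterization of weak simplicity by four forbidden patterns, which remains valid in the presence of spurs.
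\end{abstract}

\section{Introduction}

A closed curve is \emph{weakly simple} if arbitrarily small perturbations make it simple. Improving an algorithm of Cortese et al.~\cite{CDPP}, Chang, Erickson, and Xu~\cite{CEX} tested this property in $O(n\log n)$ time for closed walks in embedded graphs, and in $O(n^2\log n)$ time for polygons. Akitaya, Aloupis, Erickson, and T\'oth~\cite{AAET} lowered the second bound to $O(n\log n)$. Akitaya, Fulek, and T\'oth~\cite{AFT} extended the first to simplicial maps of arbitrary graphs.

All of these algorithms inspect every edge of the curve. However, the question is most interesting for curves that run over the same segments many times, and such curves often have very short descriptions. A curve that spirals $k$ times around a triangle and then returns is described by $O(\log k)$ concatenations. Applying a braid with $k$ crossings to a curve in a punctured disk can make its length exponential in $k$, yet the result is described by $O(k)$ concatenations. A description of this kind is called a \emph{straight-line program}. We show that weak simplicity can be decided in nearly the time needed to read one.

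\begin{theorem}\label{T:main}
Let $w$ be a closed walk of length $n$ in a graph embedded in the plane or in an orientable surface. Given a straight-line program for $w$ with $g$ rules, we can decide whether $w$ is weakly simple in $O(g\log^{O(1)}n)$ deterministic time.
\end{theorem}

\begin{corollary}\label{C:polygon}
The same bound holds for an arbitrary $n$-vertex polygon whose vertex sequence is given by a straight-line program with $g$ rules.
\end{corollary}

Since $n\le 2^g$, the running time is polynomial in $g$. To our knowledge, no polynomial bound was known. For curves that do not compress, the earlier algorithms remain faster by a polylogarithmic factor; running both gives $O(\min\{n\log n,\ g\log^{O(1)}n\})$.

The difficulty lies in the \emph{spurs}, where the walk reverses direction. Homotopy algorithms cancel spurs, but we cannot. For example, the walk that goes twice around a three-edge star cancels completely, although it is not weakly simple~\cite{CEX}. A compressed walk may have exponentially many spurs, and each must be perturbed into either a left turn or a right turn. We show that, after some harmless zigzags are removed, each of these choices is forced by a mismatch at a definite distance from the spur. Recording that distance turns weak simplicity into a problem about strings.

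Section~\ref{S:back} fixes terminology and reviews earlier work. Section~\ref{S:marked} characterizes weak simplicity for walks whose spurs carry these records, which we call marks. Section~\ref{S:marking} computes the marks without decompressing the walk, and Section~\ref{S:finding} searches for the forbidden patterns. The appendix contains one topological lemma, the reduction from polygons to walks, and open problems.

\section{Background}\label{S:back}

\subsection{Walks and Turns}

The embedded graph is given by a rotation system; loops and parallel edges are allowed. A \emph{dart} is a directed edge, and a bar denotes reversal. Two consecutive darts $a,b$ of a walk form a \emph{turn}. The turn is a \emph{spur} if $b=\bar a$, and \emph{ordinary} otherwise. The rotation system orders the ordinary turns that can follow $a$ from left to right. Two ordinary turns \emph{cross} if they use four distinct edge-ends that alternate around a node.

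\subsection{Weak Simplicity}

Thicken every node to a disk and every edge to a strip. A walk is weakly simple if and only if some simple curve passes through the disks and strips in the order that the walk prescribes~\cite[Appendix~B]{CEX}; see also~\cite{AFT}. We restate this condition combinatorially, for both open and closed walks.

A \emph{strand} of a dart $a$ is an occurrence of $a$ in $w$ or in $\bar w$. A drawing orders the strands of each dart from left to right, with $\alpha<\beta$ if and only if $\bar\beta<\bar\alpha$. If $\alpha$ is followed by a spur, its \emph{twin} $\alpha^*$ is the reversal of the next strand, so $\alpha$ and $\alpha^*$ are strands of the same dart. Such orders describe a simple curve exactly when no two chords in a disk cross, that is, when the following conditions hold.
\begin{itemize}
\item[(L0)] No two ordinary turns of $w$ cross.
\item[(L1)] Let $\alpha,\beta$ be strands of one dart, both followed by ordinary turns. If the turns differ, the strands are ordered as the turns are. If the turns agree, the strands are ordered as their successors are.
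\item[(L2)] If $\beta$ lies between $\alpha$ and $\alpha^*$, then either the walk ends after $\beta$, or $\beta$ has a twin that also lies between $\alpha$ and $\alpha^*$.
\end{itemize}
We call such a family of orders a \emph{layout}.

A closed walk $w$ \emph{retraces} a closed walk $w_0$ if $w=w_0\circ h$, where $h$ is a degree-one map between cycles that sends edges to edges. For example, suppose a subwalk of $w$ moves back and forth along a walk $U$, starting at the beginning of $U$ and finishing at its end. Replacing this subwalk by $U$ yields a walk that $w$ retraces. We prove the following lemma in Appendix~\ref{A:retrace}.

\begin{lemma}\label{L:retrace}
If $w$ retraces $w_0$, then $w$ is weakly simple if and only if $w_0$ is.
\end{lemma}

\subsection{Compressed Strings}\label{S:strings}

A straight-line program is a list of rules, each defining a string as a single symbol or as the concatenation of two earlier strings. We assume that every rule is used, so $g=O(n)$. We work on a word RAM whose words can hold a dart or a position in the walk. The reversal of a dart, its tail, and its position in the rotation are available in constant time. The notation $\Ot$ hides factors polylogarithmic in $n$. All our strings have length $n^{O(1)}$. We use two deterministic tools.

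\paragraph{Persistent strings.}
One can maintain a collection of strings under nondestructive concatenation, splitting, and equality testing in $\Ot(1)$ time per operation~\cite{MSU}. Binary search then gives longest common prefixes. We also store each string in a balanced grammar, where each operation adds $O(\log n)$ rules~\cite{Ryt}. The grammar supports random access and range maxima in $\Ot(1)$ time, and after $t$ operations it is a straight-line program with $\Ot(t)$ rules. We keep the reversal of every string as well.

\paragraph{Suffix arrays.}
Sort the suffixes of a string $T$ that ends with a unique terminator, and call the entries of the sorted list \emph{rows}. A \emph{run} is a maximal interval of rows whose suffixes are preceded in $T$ by the same symbol. Kempa and Kociumaka~\cite{KK20,KK23} proved the following.

\begin{theorem}\label{T:KK}
Suppose $T$ is given by a straight-line program with $t$ rules. Then $T$ has $O(t\log^2|T|)$ runs. In $\Ot(t)$ time one can build an index that converts between the row of a suffix and its position in $T$, in either direction, in $\Ot(1)$ time.
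\end{theorem}

Their statements use the LZ77 parsing of $T$. A straight-line program yields an LZ77-like parsing with $O(t)$ phrases~\cite{Ryt}, which can be converted to the LZ77 parsing in $\Ot(t)$ time~\cite{KK20,KK23}.

For any stored string $X$, binary search finds the number $\rank(X)$ of suffixes smaller than $X$, and the interval of rows that begin with $X$, in $\Ot(1)$ time. We can also list the runs in $\Ot(t)$ time. Indeed, let $\lambda(i)$ be the row of the suffix that starts one position before the suffix in row $i$. Rows $i<j$ lie in one run exactly when they have the same preceding symbol and $\lambda(j)-\lambda(i)=j-i$. So binary search finds the end of each run.

\subsection{Earlier Work}

For walks without spurs, ordering strands by the places where they diverge is a classical idea~\cite{BS}. Polynomial-time algorithms are known for simple curves given by normal coordinates~\cite{SSS,EN} and for homotopy questions about compressed curves~\cite{CLMP}. Spurs play no role in those problems. Keeping them can make compressed problems hard: the compressed word problem for free inverse monoids, which compares the subtrees visited by two walks in a tree, is $\Pi_2^p$-complete~\cite{Loh}.

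Minc~\cite{Minc} and Skopenkov~\cite{Sko} characterized weak simplicity by iterating a \emph{derivative} operation. The number of iterations can be proportional to $n$, and we use derivatives only to prove Lemma~\ref{L:retrace}. Our crimp step extends the crimp reduction for collinear edges~\cite{ABD,AAET}. The corresponding rewriting rule for uncompressed strings appears in work on inferring graphs from walks~\cite{AR,NHYS}.

\section{Marked Walks}\label{S:marked}

\subsection{Folds}

A \emph{fold} is a spur together with a mark $(r,\sigma)$, consisting of an integer \emph{radius} $r\ge1$ and a \emph{sign} $\sigma\in\{\sL,\sR\}$. Reversing the walk flips the sign. An ordinary turn has radius $0$. We treat the end of an open walk as a turn $\dashv$ of infinite radius. The turns that can follow a given dart are ordered as follows:
\[
{\dashv}\;<\;\cdots<(2,\sL)<(1,\sL)\;<\;\text{ordinary turns, left to right}\;<\;(1,\sR)<(2,\sR)<\cdots
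\]
For every $m$, the turns of radius less than $m$ form an interval in this order.

A \emph{word} $V$ of length $|V|=m\ge1$ consists of $m$ consecutive darts and the $m-1$ turns between them, with all spurs marked. Marks count when words are compared. No dart or turn equals its own reversal, so \emph{no word equals its own reversal}. A word is \emph{symmetric} if it has the form $U\,t\,\bar U$ for some fold $t$.

As with strands, we consider occurrences of a word in both a walk and its reversal. In a closed walk, an occurrence may wrap around any number of times. The \emph{front} $\fr(\alpha)$ of an occurrence $\alpha$ is the turn that follows it, and its \emph{back} is $\bk(\alpha)=\fr(\bar\alpha)$. A front or back is \emph{hard} if its radius is less than the length of $\alpha$, and \emph{soft} otherwise. If $\fr(\alpha)$ is a fold, $\alpha^*$ denotes the reversal of the occurrence of the same length that begins at this fold.

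Consider a fold with mark $(r,\sigma)$, and let $\alpha$ be the occurrence of length $r$ that ends there. The fold is \emph{valid} if it satisfies three conditions.
\begin{itemize}
\item[(F1)] $\alpha$ and $\alpha^*$ are occurrences of the same word, called the \emph{arm} of the fold.
\item[(F2)] For $1\le d\le r$, both turns at distance $d$ from the fold have radius less than $d$.
\item[(F3)] $\bk(\alpha^*)>\bk(\alpha)$ if $\sigma=\sL$, and $\bk(\alpha^*)<\bk(\alpha)$ if $\sigma=\sR$.
\end{itemize}
Thus the two sides of a valid fold first differ at distance $r$, and the sign records the way they separate. Validity is invariant under reversal, and it depends only on the darts and turns within distance $r$.

A \emph{leg} is an open walk in which every spur is a valid fold. By (F2), the radius of each fold is less than its distance to either end of the leg. A \emph{ring} is a closed walk in which every spur is a valid fold, with distances measured in the periodic extension of the walk.

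Now let $\alpha$ be any occurrence whose front is a soft fold. Then $\alpha$ and $\alpha^*$ are occurrences of the same word, and we call them \emph{twins}. Both have hard backs, by (F2). Their backs are equal, unless their length equals the radius of the fold.

\subsection{Conflicts}

A \emph{conflict} in a leg or ring is any of the following.
\begin{itemize}
\item[(C0)] Two ordinary turns that cross.
\item[(C1)] Two occurrences $\alpha,\beta$ of a word that is not symmetric, both with hard fronts and hard backs, such that $\fr(\alpha)<\fr(\beta)$ and $\bk(\alpha)<\bk(\beta)$.
\item[(C2)] Twins $\alpha,\alpha^*$ and a third occurrence $\beta$ of the same word, with $\bk(\alpha)<\bk(\beta)<\bk(\alpha^*)$, such that either $\fr(\beta)$ is hard, or $\beta$ has a twin whose back lies outside the closed interval $[\bk(\alpha),\bk(\alpha^*)]$.
\item[(C3)] The walk is a ring that is a proper power of a shorter marked closed walk.
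\end{itemize}

\begin{theorem}\label{T:char}
A leg or ring is weakly simple if and only if it has no conflict.
\end{theorem}

Both directions of the proof use the following notion. A word is \emph{admissible} if the radius of each of its folds is less than the distance from that fold to at least one end of the word. Single darts and arms are admissible. Extending an admissible word through a hard front or back, by one more dart, keeps it admissible. By (F3), a symmetric word that occurs in a leg or ring is not admissible.

\subsection{Conflicts Are Obstructions}

\begin{lemma}\label{L:forced}
Fix a layout of a leg or ring. Let $\alpha\ne\beta$ be occurrences of one word, both with hard fronts. If their fronts differ, their last strands are ordered as their fronts are. If their fronts agree, their last strands are ordered as the following strands are.
\end{lemma}

\begin{proof}
We use induction on the larger radius $\rho$ of the two fronts. The case $\rho=0$ is (L1), so let $\rho\ge1$. By (F2), we may apply the induction hypothesis at each turn of an arm of length at most $\rho$, moving away from its fold. This gives the following statement.
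\begin{itemize}
\item[($\dagger$)] Two occurrences of an arm of length at most $\rho$ are ordered the same way along every dart. If their backs are hard and different, the one with the larger back is on the left.
\end{itemize}

After exchanging names or reflecting the surface, we may assume that $\fr(\alpha)=(\rho,\sL)$, so $\fr(\alpha)\le\fr(\beta)$. Both occurrences are longer than $\rho$. Truncate them to their last $\rho$ darts, so that now $\bk(\alpha)=\bk(\beta)$. By (F3) and ($\dagger$), the twin $\alpha^*$ is left of both $\alpha$ and $\beta$.

If $\fr(\beta)=\fr(\alpha)$, then $\beta^*$ is also left of both. By (L2) the two pairs of twins are nested, so $\alpha<\beta$ if and only if $\beta^*<\alpha^*$. Reversing $\alpha^*$ and $\beta^*$ gives the claim.

Otherwise, suppose for contradiction that $\beta<\alpha$. By (L2), the front of $\beta$ is a fold, say of radius $\rho'$, and the last strand of $\beta^*$ lies between those of $\alpha^*$ and $\alpha$. If $\rho'=\rho$, this fold has sign $\sR$, and ($\dagger$) places $\beta^*$ to the right of $\alpha$, a contradiction. If $\rho'<\rho$, truncate everything to length $\rho'$. Then $\alpha$, $\alpha^*$, and $\beta$ have the same hard back, and $\beta^*$ has a different hard back. So ($\dagger$) places $\beta^*$ on the same side of $\alpha$ and $\alpha^*$, again a contradiction.
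\end{proof}

Suppose a layout exists. Every turn of an admissible word is hard when approached from one of the two ends. Lemma~\ref{L:forced} therefore implies that two occurrences of an admissible word are ordered the same way along every dart. This order agrees with the order of their fronts if those are hard and different. It is opposite to the order of their backs if those are hard and different. We now exclude each conflict.

Conflict (C0) violates (L0).

For (C1), it suffices to show that the word is admissible, since then its two ends force opposite orders. Suppose one of its folds has radius at least its distances $p$ and $q$ to the two ends. If $p=q$, the word is symmetric by (F1). If $p<q$, then by (F1) the turn beyond the nearer end mirrors an interior turn of the word, so it is the same for $\alpha$ and $\beta$. Both cases contradict (C1).

In (C2) the word is an arm, and all three backs are hard. Hence $\beta$ lies between $\alpha$ and $\alpha^*$. If $\fr(\beta)$ is ordinary, (L2) fails. If $\fr(\beta)$ is a hard fold, truncating to its radius shows, as in the proof above, that the twin of the last strand of $\beta$ does not lie between those of $\alpha$ and $\alpha^*$. The same holds if $\beta$ has a twin whose back is outside the interval. Again (L2) fails.

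In (C3), consider the shifts of one long occurrence by multiples of the period. These are occurrences of one admissible word, so they keep their order along every dart. Shifting by one period is then a nontrivial order-preserving permutation of a finite linear order, which is impossible.

\subsection{Constructing a Layout}

Now suppose there is no conflict. For each admissible word $V$, we construct a linear order on its occurrences. The order for $\bar V$ will be the reverse of the order for $V$, and two further properties will hold.
\begin{itemize}
\item[(O1)] Occurrences with hard fronts are sorted by their fronts. Those with the same hard front are ordered as their extensions through that turn are.
\item[(O2)] If $\beta$ lies between twins $\alpha$ and $\alpha^*$, then $\fr(\beta)$ is soft. If it is a fold, then $\beta^*$ also lies between $\alpha$ and $\alpha^*$.
\end{itemize}
For single darts, (O2) is (L2). Property (O1), applied to a dart and to the reversal of the next dart, gives (L1). So the construction will prove Theorem~\ref{T:char}.

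We proceed by decreasing length. A word longer than the walk has at most one occurrence. Otherwise the walk would be a ring equal to a nontrivial rotation of itself, which is (C3), or equal to a rotation of its reversal, which would make some dart or turn its own reversal. The word that spells an entire leg also occurs only once. For all these words there is nothing to do.

Let $V$ be any other admissible word, of length $m$. Let $F$ and $B$ be its sets of occurrences with hard front and with hard back, respectively. By (F2), every occurrence lies in $F\cup B$. Property (O1) for $V$ prescribes a linear order on $F$. Property (O1) for $\bar V$ prescribes a linear order on $B$, in which backs decrease.

These orders agree on $F\cap B$. If two occurrences differ in both front and back, disagreement would be a conflict (C1). If they agree at exactly one end, extend both through that end; by (O1), the extensions are ordered by the other end. If they agree at both ends, both orders equal the order of their two-sided extensions.

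We merge the two orders as follows. The elements of $F\cap B$ divide both lists into gaps. In each gap, we place the elements of $F\setminus B$ first and those of $B\setminus F$ second. This rule commutes with reversal and gives (O1). To prove (O2), we need one observation about the order on $B$.

\begin{lemma}\label{L:nest}
If two occurrences $\gamma,\delta$ of $V$ have the same back and the same front $t=(m,\sigma)$, then $\gamma<\delta$ if and only if $\delta^*<\gamma^*$.
\end{lemma}

\begin{proof}
Extend both occurrences through their common back. Now $t$ is hard, so we can extend both through $t$ and then along $\bar V$, whose turns are hard by (F2). By (O1), none of these extensions changes the order. The new fronts are $\bk(\gamma^*)$ and $\bk(\delta^*)$, which are hard. If they differ, then $\gamma<\delta$ if and only if $\bk(\gamma^*)<\bk(\delta^*)$, that is, if and only if $\delta^*<\gamma^*$. If they agree, extend once more. The same process applied to $\gamma^*$ and $\delta^*$ produces the reversals of these two extended occurrences, which are in the opposite order.
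\end{proof}

Let $\alpha,\alpha^*$ be twin occurrences of $V$, whose fold has radius $r\ge m$. Both lie in $B\setminus F$. It suffices to verify (O2) for $\beta\in B$. Indeed, it then follows that the twins lie in the same gap, so the merge puts nothing else between them.

If $r>m$, then $\alpha$ and $\alpha^*$ have the same back, and so does every $\beta\in B$ between them. Extend all three through this back. The extensions of $\alpha$ and $\alpha^*$ are still twins, and (O2) for the longer word gives the claim.

If $r=m$, name the twins so that $\fr(\alpha)=(m,\sL)$. Then $\alpha^*<\beta<\alpha$, and so $\bk(\alpha)\le\bk(\beta)\le\bk(\alpha^*)$. There are two cases, up to reflection.
\begin{itemize}
\item Suppose $\bk(\beta)=\bk(\alpha)$. After extension through this back, $\fr(\alpha)$ is the smallest hard turn. So either $\fr(\beta)=\fr(\alpha)$, or $\fr(\beta)$ has radius greater than $m$. In the first case, Lemma~\ref{L:nest} and (F3) give $\alpha^*<\beta^*<\beta$. In the second case, if $\beta$ has a twin, that twin has the same back as $\beta$, so $\alpha^*<\beta^*$. Moreover, (O2) for the longer word shows that $\alpha$ is not between $\beta$ and $\beta^*$, so $\beta^*<\alpha$.

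\item Suppose $\bk(\alpha)<\bk(\beta)<\bk(\alpha^*)$. There is no conflict (C2), so $\fr(\beta)$ is soft, and any twin $\beta^*$ has its back in the closed interval. If that back is interior to the interval, we are done. If, say, $\bk(\beta^*)=\bk(\alpha)$, then $\alpha^*<\beta^*$, and $\fr(\beta^*)=(m,\sL)$ by (F3). Since $\alpha^*<\beta$, Lemma~\ref{L:nest} gives $\beta^*<\alpha$.
\end{itemize}
This establishes (O2) and completes the proof of Theorem~\ref{T:char}.

\section{Marking a Compressed Walk}\label{S:marking}

In this section we reduce the input to a single leg or ring.

\begin{theorem}\label{T:mark}
In $\Ot(g)$ time we can compute a straight-line program with $\Ot(g)$ rules for a leg or ring, of length at most $n$, that is weakly simple if and only if $w$ is.
\end{theorem}

A word is stored as a persistent string in which darts and turns alternate. The symbol for a turn records its two darts and its mark, if it has one.

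\subsection{Fold Steps and Crimp Steps}

A \emph{chain} is a sequence of legs in which consecutive legs meet at unmarked spurs, called \emph{joints}. At a joint between legs $A$ and $B$, let $r\ge1$ be the length of the longest word that is a prefix of both $\bar A$ and $B$. The joint is \emph{ripe} if $r<\min\{|A|,|B|\}$, and \emph{flat} otherwise. We simplify chains by two kinds of steps.
\begin{itemize}
\item A \emph{fold step} marks a ripe joint with radius $r$ and with the sign required by (F3). This joins $A$ and $B$ into one leg. Condition (F2) holds for the new fold, because the radius of every turn inside a leg is less than its distance to the ends of that leg.

\item A \emph{crimp step} applies to consecutive legs $A,M,B$ with flat joints and with $|M|\le|A|,|B|$. Here $A$ ends with $\bar M$ and $B$ begins with $\bar M$. We \emph{crimp $M$} by replacing all three legs with the word obtained by overlapping $A$ and $B$ along $\bar M$. Every fold of this word is interior to $A$ or to $B$ and is valid there, so the word is a leg.
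\end{itemize}
Neither step changes the first or last dart of the chain. By Lemma~\ref{L:retrace}, neither step affects the weak simplicity of any closed walk that contains the chain. We may therefore apply steps in any order.

A chain is \emph{reduced} if no step applies. In a reduced chain every joint is flat, and the lengths of the legs are \emph{unimodal}: they strictly increase and then strictly decrease, with at most one tie at the maximum.

\begin{lemma}\label{L:concat}
The concatenation of two reduced chains $Y$ and $Z$ can be simplified to a reduced chain in $\Ot(1)$ time, without affecting the weak simplicity of any closed walk that contains it. The result consists of some initial legs of $Y$, one leg $M$, and some final legs of $Z$. The leg $M$ is at least as long as every leg it replaces.
\end{lemma}

We store each chain in a persistent balanced tree whose leaves are its legs. Each tree node records the number of legs below it, the alternating sum of their lengths, and the lengths of the first and last of them. It also stores two strings, obtained by joining these legs with folds of alternating signs, in both possible ways. The radius of each such fold is the length of the shorter adjacent leg. We do not require these tentative folds to be valid. Splitting and joining trees takes $\Ot(1)$ time.

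Write $Y=(\dots,A_2,A_1)$ and $Z=(B_1,B_2,\dots)$. Let $p$ and $q$ be maximal such that $|A_1|<\dots<|A_p|$ and $|B_1|<\dots<|B_q|$. At all times the current chain has the form
\[
(\dots,A_{i+1},A_i,\;M,\;B_j,B_{j+1},\dots),
\]
where $M$ begins with $A_{i-1}$ and, if $j>1$, ends with $B_{j-1}$. Initially $M=A_1B_1$ if $Y$ and $Z$ meet at an ordinary turn, and $M=A_1$ otherwise. Every available step absorbs neighboring legs into $M$ and preserves this form. There may be many steps, so we perform them in bulk.

\subsection{Bursts of Fold Steps}

Suppose the joint between $A_i$ and $M$ is ripe. The old joint between $A_i$ and $A_{i-1}$ was flat, and $M$ begins with $A_{i-1}$. Hence $|A_{i-1}|<|A_i|$, so $i\le p$, and the fold step creates a fold of radius at least $\ell:=|A_{i-1}|$.

We claim that fold steps then absorb every $A_{k+1}$ with $i\le k<p$ and $|A_{k+1}|\le2\ell$. Suppose $A_k$ has just been absorbed by a fold $t$ of radius at least $\ell$. Both $M$ and $\bar A_{k+1}$ begin with $A_k$. In $M$ the next turn is $t$. In $\bar A_{k+1}$ the next turn has radius less than $|A_{k+1}|-|A_k|<\ell$. So the next joint is ripe, with radius $|A_k|$, and (F3) gives it the sign opposite to that of $t$.

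These are exactly the tentative folds stored in the tree. Thus we can perform the whole \emph{burst} of fold steps in $\Ot(1)$ time. The value of $\ell$ at least doubles every two bursts. The right joint is symmetric, apart from one possible fold step with $j=1$. Hence there are $O(\log n)$ bursts in total.

\subsection{Collapsing Spirals}

Let $v$ be a joint of $M$. A \emph{spiral} at $v$ is a maximal sequence of consecutive legs, read away from $v$, that have strictly increasing lengths and flat joints between them. Let $S_1,S_2,\dots$ and $T_1,T_2,\dots$ be the two spirals at $v$. One of $S_1$ and $T_1$ is $M$ or its reversal.

Each spiral moves back and forth along its longest leg. Place both longest legs on the real line, so that each spiral starts at $0$ and first traverses $[0,1]$. Let $I_k$ and $J_l$ be the intervals covered by $S_k$ and $T_l$. Each family of intervals is nested, and consecutive intervals in a family share an endpoint. The endpoints are alternating sums of lengths, so the trees provide them. Let $K$ be the largest interval containing $[0,1]$ on which the two longest legs spell the same word. Two common-prefix queries find $K$.

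Call a pair $(k,l)$ \emph{compatible} if $I_k\cap J_l\subseteq K$ and neither of $I_k,J_l$ lies in the interior of the other. In that case $S_k$ and $T_l$ overlap to form a leg $U$ on $I_k\cup J_l$. One end of $U$ is an end of $S_k$, and the other is an end of $T_l$. The part of the chain between these two points stays on $U$ and runs from one end of $U$ to the other. So Lemma~\ref{L:retrace} lets us replace it by $U$, suitably oriented. This part has at least $k+l-2$ legs. If it has more than one, it includes both $S_1$ and $T_1$, since a spiral with two legs has $0$ in its interior. In that case $U$ becomes the new $M$.

To \emph{collapse at $v$} is to make this replacement for a compatible pair that maximizes $k+l$.

\begin{lemma}\label{L:collapse}
A collapse takes $\Ot(1)$ time. It can be followed by at most one crimp step that involves only legs of the two spirals, merged or not.
\end{lemma}

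\begin{proof}
In a compatible pair, both endpoints of one interval are weakly to the left of the corresponding endpoints of the other. Consider the pairs in which $I_k$ is the left interval; the others are symmetric. Let $k_0$ be maximal with $\max I_{k_0}\le\max K$, and let $l_0$ be maximal with $\min J_{l_0}\ge\min K$. Every pair under consideration lies in the box $k\le k_0$, $l\le l_0$. Every pair in this box satisfies $I_k\cap J_l\subseteq K$.

If $(k_0,l_0)$ is compatible, it is the best pair in the box. Otherwise, suppose that $J_{l_0}$ lies in the interior of $I_{k_0}$; the opposite case is symmetric. Find the largest $k$ such that $J_{l_0}$ is not interior to $I_k$. It exists because $0$ is an endpoint of $I_1$. The interval $I_k$ shares an endpoint with $I_{k+1}$, so it is not interior to $J_{l_0}$. Thus $(k,l_0)$ is compatible, and no compatible pair in the box has a larger first entry. All these indices are found by binary search.

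Now let $(k,l)$ be the pair used for the collapse, and apply further crimp steps within the spirals. The legs merged into $M$ then run from one end of $M$ to the other, each agreeing with the part of $M$ that it covers. As above, they are $S_1,\dots,S_{k'}$ and $T_1,\dots,T_{l'}$ for some $k',l'\ge1$, and it follows that $(k',l')$ is compatible. Hence $k'+l'\le k+l$. The collapse merged at least $k+l-2$ legs, and each crimp step adds two.
\end{proof}

\subsection{Termination and Analysis}

\begin{proof}[Proof of Lemma~\ref{L:concat}]
We work in rounds of two phases, skipping a phase if its joint does not exist.
\begin{enumerate}
\item Collapse at the left joint of $M$. Then crimp the left neighbor of $M$ as long as possible.
\item Collapse at the right joint of $M$. Then apply crimp steps as long as possible.
\end{enumerate}
Whenever a joint of $M$ is ripe, we perform a burst and start a new round. We also start a new round whenever one of $A_p,A_{p+1},B_q,B_{q+1}$ is absorbed. A round that is not interrupted leaves a reduced chain, so there are $O(\log n)$ rounds.

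If $A_k$ is the outermost leg absorbed by a crimp step or a collapse, the next leg runs back along $A_k$ without passing its start. Hence $|A_{k-1}|\le|A_k|$, and so $k\le p+1$. Therefore a crimp step that does not interrupt its round absorbs only legs $A_k$ with $k<p$ and legs $B_l$ with $l<q$.

In the first phase, these crimp steps stay within the spirals at the left joint. When that phase ends, $A_i$ cannot be crimped, so either $|M|<|A_i|$ or $i\ge p$. In both cases, the spirals at the right joint contain all remaining legs $A_k$ with $k<p$ and $B_l$ with $l<q$. By Lemma~\ref{L:collapse}, each phase performs $O(1)$ crimp steps, and each round takes $\Ot(1)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:mark}]
A single dart is a reduced chain. Applying Lemma~\ref{L:concat} once per rule gives a reduced chain for $w$, regarded as an open walk. It remains to close this chain.

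Write the chain as $(Z,C,Y)$, where $C$ is a longest leg. Reduce $YZ$, and then reduce $C(YZ)$; this describes a rotation of the closed walk. The first leg now has length at least $|C|$. The legs of $Z$ increase in length, so by unimodality at most one of them survives. Next move the first leg to the end and reduce again. For the same reason, at most one leg of $Y$ survives. Each of the three concatenations creates at most one new leg, so at most five legs remain.

If a single leg remains and it closes up with an ordinary turn, it is a ring. Otherwise we have a cyclic sequence of legs and joints. While it has at least three legs, either some joint is ripe or a shortest leg can be crimped. With two legs, we apply a fold step if possible. After $O(1)$ steps we reach one of three cases.
\begin{itemize}
\item There is one leg $A$, with a joint from $A$ to itself. Since $A\ne\bar A$, this joint is ripe, and marking it gives a ring.

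\item There are two legs of equal length with flat joints. The closed walk is then $A\bar A$. It is weakly simple if and only if the leg $A$ is: in one direction delete half of the curve, and in the other take the boundary of a thin neighborhood.

\item There are two legs $A,B$ with flat joints and $|A|>|B|$. Then $A$ begins and ends with $\bar B$, so $A$ has period $d=|A|-|B|$. The first $d$ darts of $A$, with the turns that follow them, form a closed walk. It is a ring, because each of its folds has a valid copy inside $A$. The walk $AB$ moves $|A|$ steps forward and $|B|$ steps backward along this ring, so it retraces the ring, and Lemma~\ref{L:retrace} applies.
\end{itemize}
We have used $\Ot(g)$ string operations, so the result has a program with $\Ot(g)$ rules.
\end{proof}

\section{Finding Conflicts}\label{S:finding}

Let $R$ be the leg or ring produced by Theorem~\ref{T:mark}. We now search for a conflict in $\Ot(g)$ time.

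\subsection{Data Structures}

If $R$ is a leg, let $P=R$. If $R$ is a ring, let $P$ be the word that goes three times around it. We build the index of Theorem~\ref{T:KK} for
\[
T={\dashv}\,P\,{\dashv}\,\bar P\,{\dashv}\,\$,
\]
where $\$$ is a terminator and the turns that follow each dart are ordered as in Section~\ref{S:marked}. The occurrences of a word in $T$ then form an interval of rows, sorted by their fronts. Occurrences in the same run have the same back.

If $R$ is a ring, we first test for (C3). The ring is a proper power exactly when its string occurs more than twice in its own square, which an index for the square reveals. If it is not a proper power, every word with two occurrences in $R$ has length at most $|R|$. So each such occurrence appears in $T$ with its true front and back, and each fold appears with all turns within its radius. Cutting the ring also creates false fronts and backs $\dashv$, but these are soft, and none of our tests accepts them.

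We list the $\Ot(g)$ runs and store them, with their backs, in a two-dimensional range tree. Given an interval of rows and an interval of turns, we can then find the smallest and largest back in the second interval that occurs in the first, in $\Ot(1)$ time.

A fold \emph{reaches} a position if its radius is at least its distance from that position.

\begin{lemma}\label{L:reach}
Only $O(\log n)$ folds reach a given position of $P$ or $\bar P$, and they can be listed in $\Ot(1)$ time.
\end{lemma}

\begin{proof}
Consider the turns on one side of the position, at distances in $[\ell,2\ell)$. If one of them reaches the position, its radius is at least $\ell$, and by (F2) all the others have radius less than $\ell$. So one range-maximum query for each side and each power of two $\ell$ suffices.
\end{proof}

\subsection{Conflicts at Nodes and Arms}

The grammar contains $\Ot(g)$ distinct ordinary turns. We test (C0) by sorting their ends around each node and scanning with a stack.

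For (C2), describe a fold by the triple $(V,x,y)$, where $V$ is its arm and $x<y$ are the backs of the two twin occurrences of $V$. The substring that determines this triple crosses the concatenation point of some rule for $P$, and the fold reaches that point. By Lemma~\ref{L:reach}, we can list all distinct triples in $\Ot(g)$ time.

For each triple, the occurrences of $V$ with hard fronts form an interval of rows. One range query tests whether any of them has its back strictly between $x$ and $y$. In the other form of (C2), the twins $\beta$ and $\beta^*$ have different backs, so they define a triple with the same arm $V$. It therefore remains to look for triples $(V,x,y)$ and $(V,x',y')$ with $x<x'<y<y'$. We do this by sorting and scanning with a stack.

\subsection{Conflicts Between Parallel Subwalks}

It remains to test (C1). Call the first and last rows of each run \emph{boundary rows}. Let $\mathcal T$ be the compacted trie of their suffixes. It has size $\Ot(g)$, and we build it with common-prefix queries. A word that has a conflict occurs with two different backs. Its interval therefore contains a boundary row, and the word lies at a node of $\mathcal T$ or inside an edge.

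\paragraph{Testing one word.}
Let $V$ be a word in $\mathcal T$. We discard it if it is symmetric, which takes one equality test. Otherwise, consider its rows with hard fronts. Among these, each class of rows with equal front that contains a boundary row forms one \emph{block}. Each maximal interval of the remaining rows forms another block. Within a block, either the front or the back is constant, so a conflict must involve two blocks. We compute the smallest and largest hard back in each block. There is a conflict exactly when some hard back is smaller than a hard back in a later block.

This test takes $\Ot(1+d)$ time at a node with $d$ children, and $\Ot(1)$ time inside an edge. So we can afford to test every node. An edge may contain too many words to test, but we will show that $O(\log n)$ of them suffice.

\paragraph{Choosing words on an edge.}
Fix an edge of $\mathcal T$ and a suffix below it. Let $V_m$ be the word formed by the first $m$ darts of this suffix, and let $t_m$ be the next turn. We consider the values of $m$ for which $V_m$ is a word strictly inside the edge. The intervals of all these words contain the same boundary rows, and in the interval of $V_m$ those rows all have front $t_m$.

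Call $m$ \emph{special} if $t_m$ has radius at least $m$, or if $m$ is even and $t_{m/2}$ has radius at least $m/2$. By Lemma~\ref{L:reach} there are $O(\log n)$ special values, and we find and test them all. For every other $m$, the turn $t_m$ is hard, and $V_m$ is not symmetric, by (F3). Such a value is \emph{left-branching} if some occurrence of $V_m$ has a hard front less than $t_m$. \emph{Right-branching} values are defined symmetrically.

\begin{lemma}\label{L:deepest}
If $V_m$ has a conflict for some nonspecial $m$, then there is a conflict at the largest left-branching value or at the largest right-branching value on the edge.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be the conflicting occurrences, with $\fr(\alpha)<\fr(\beta)$. Either $\fr(\alpha)<t_m$ or $\fr(\beta)>t_m$; assume the former, as the latter is symmetric. Let $m'\ge m$ be the largest left-branching value, with witness $\alpha'$. In the interval of $V_m$, both $\alpha$ and $\alpha'$ precede the first boundary row. So they lie in the same run and have the same back. The run of $\beta$ has a boundary row in the interval of $V_m$. That row gives an occurrence $\beta'$ of $V_{m'}$ with back $\bk(\beta)$ and hard front $t_{m'}$. Backs that are hard for $V_m$ remain hard for $V_{m'}$, so $\alpha'$ and $\beta'$ form a conflict.
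\end{proof}

\paragraph{Finding the largest branching value.}
The special values divide the edge into $O(\log n)$ ranges. By binary search, it suffices to decide whether a given range $[m_1,m_2]$ of nonspecial values contains a left-branching value. We do so by counting. Every turn other than $\dashv$ determines the next dart. Hence the number of occurrences of $V_m$ with front less than $t_m$, summed over the range, is
\begin{equation}\label{E:all}
\rank(V_{m_2}t_{m_2})-\rank(V_{m_1}).
\end{equation}
We must subtract those whose fronts are soft. Because $t_m$ is hard, these are precisely the occurrences of $V_m$ followed by $\dashv$ or by a fold $(r,\sL)$ with $r\ge m$.

To count them, we build a second string $H$. For each $\sL$-fold in $T$, take its arm, truncated if it extends past the beginning of $P$ or $\bar P$. Take also the words $P$ and $\bar P$ themselves. Append a new symbol $\#$ to each of these words, and concatenate the results in any order, keeping repetitions. The soft occurrences that we want to count correspond bijectively to the occurrences of $V_m\#$ in $H$.

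The string $H$ has a program with $\Ot(g)$ rules. For each rule $X=YZ$ in the grammar of $P$ or $\bar P$, let $H(X)$ list the arms of those $\sL$-folds that lie in $X$ together with their arms. Then $H(X)$ consists of $H(Y)$, $H(Z)$, and the arms of $O(\log n)$ folds that reach the concatenation point. Similarly, only $O(\log n)$ arms are truncated. Lemma~\ref{L:reach} finds all of these arms, so we can build $H$ in $\Ot(g)$ time.

Index $H$ twice, with $\#$ smaller than every dart and turn in the first index and larger in the second. For a string $X$ of darts and turns, let $D(X)$ be its rank in the first index minus its rank in the second. A suffix contributes to $D(X)$ exactly when it begins with a proper prefix of $X$ followed by $\#$. Thus the number of soft occurrences counted by~\eqref{E:all} is
\begin{equation}\label{E:soft}
D(V_{m_2}t_{m_2})-D(V_{m_1}).
\end{equation}
The range contains a left-branching value if and only if \eqref{E:all} exceeds \eqref{E:soft}. Right-branching values are found in the same way, using the arms of the $\sR$-folds and omitting the words $P$ and $\bar P$.

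Each edge of $\mathcal T$ therefore takes $\Ot(1)$ time, and we can decide whether $R$ has a conflict in $\Ot(g)$ time. Together with Theorems~\ref{T:char} and~\ref{T:mark}, this proves Theorem~\ref{T:main}.

\appendix

\section{Proof of Lemma~\ref{L:retrace}}\label{A:retrace}

We use the derivative of Minc~\cite{Minc} and Skopenkov~\cite{Sko}. Let $w$ be a closed walk in $G$. The graph $G'$ has a node for each edge of $G$ and an edge for each ordinary turn used by $w$, where a turn is identified with its reversal. Around the node for an edge with darts $a$ and $\bar a$, list the turns that follow $a$ from left to right, and then those that follow $\bar a$ from left to right. The sequence of ordinary turns of $w$ is a closed walk $w'$ in $G'$. If $w'$ is empty, then $w$ stays on one edge and is weakly simple, and we regard $w'$ as weakly simple too.

The following fact is due to the same authors in the plane. We include a proof for our setting.

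\begin{lemma}\label{L:derivative}
The walk $w$ is weakly simple if and only if it satisfies \textup{(L0)} and $w'$ is weakly simple.
\end{lemma}

\begin{proof}
Take a simple drawing of $w$. By (L2), the chord of a spur encloses only chords of other spurs. So we can push all these chords out of the disks and into the strips, innermost first. By (L0) and (L1), the remaining chords form disjoint parallel bundles, one for each ordinary turn. Regarding these bundles as strips and the old strips as disks gives a simple drawing of $w'$.

Conversely, (L0) lets us place the disks and strips of $G'$ inside those of $G$ in this way. Draw $w'$ there, and view one strip of $G$ as a horizontal rectangle. The arcs that join its two ends divide it into lanes. In each lane, stretch the arcs attached only to the west end along the upper half of the lane, until they just enter the east disk. Stretch the arcs attached only to the east end along the lower half in the same manner. Each arc now traverses the strip once or twice. The corresponding subwalk of $w$ traverses it at least as often, and with the same parity. Inserting thin zigzags gives a simple drawing of $w$.
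\end{proof}

We prove Lemma~\ref{L:retrace} by induction on the length of $w=w_0\circ h$. If $w$ has no spur, then $h$ never reverses direction, and having degree one, it is a bijection. So assume that $w$ has a spur.

The walk $w$ makes an ordinary turn exactly when $h$ passes through a vertex at which $w_0$ makes one. Since $h$ has degree one, it passes through every vertex. Thus $w$ and $w_0$ use the same ordinary turns, so they agree on (L0) and define the same graph $G'$. If they have no ordinary turns, both are weakly simple. Otherwise, the sequence of passages of $h$ through the ordinary turns of $w_0$ shows that $w'$ retraces $w_0'$. The walk $w'$ is shorter than $w$, so the induction hypothesis and Lemma~\ref{L:derivative} complete the proof.

\section{Generalizations and Open Problems}

\subsection{Polygons}

\begin{proof}[Proof of Corollary~\ref{C:polygon}]
As usual, edges have positive length, and geometric predicates take constant time. Each rule introduces at most one new pair of consecutive vertices. So the polygon has $O(g)$ distinct edges, and its edge sequence has a program with $O(g)$ rules.

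Apply the preprocessing of~\cite[Section~4]{CEX} and~\cite[Section~2]{AAET} to these distinct edges. It merges overlapping collinear edges into \emph{bars} and then sweeps the bars. In $O(g\log g)$ time, it either finds two edges that cross, in which case we reject, or constructs the image of the polygon as a plane graph of size $O(g)$.

Each edge of the polygon is a subpath of a bar in this graph. Build a balanced grammar for each bar, in both directions. Every edge is then generated by $O(\log g)$ further rules. The polygon has become a closed walk of length $O(ng)$ with a program of $O(g\log g)$ rules, and Theorem~\ref{T:main} applies.
\end{proof}

The same bounds hold for open walks and open polygonal curves, since an open curve is weakly simple exactly when the closed curve that traverses it forward and then backward is~\cite[Appendix~D]{CEX}.

\subsection{Open Problems}

We have not tried to optimize the polylogarithmic factor, much of which comes from the string data structures. Can the running time for walks be reduced to $O(g\log n)$? Our methods also leave open whether weak embeddings of arbitrary graphs can be recognized in near-linear time when each edge is mapped to a compressed path. That problem includes straight-line drawings in which edges pass through vertices, for which the algorithm of~\cite{AFT} takes $O(n^2\log n)$ time.

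\end{document}
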